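\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\A}{\mathfrak{a}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remarkC}[thm]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{s}[theorem]{}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{theorem}

\begin{document}

\title[Hilbert series of complete intersections]{Toric Approximation, Hilbert Series of \\ Complete Intersections and Applications}
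\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the Hilbert series of an arbitrary equicharacteristic local complete intersection $A$ by that of a homogeneous complete intersection whose degrees need not be integers. Let $A$ have codimension $c$, multiplicity $e$ and $h$-polynomial $h_A$. Let $\mu_j$ be the multiplicity cut out by $j$ general equations of $A$. Take either $D_j=\mu_j/\mu_{j-1}$ for all $j$, or $D_j=e^{1/c}$ for all $j$. We prove:
\begin{enumerate}
\item $h_A(t)\le \prod_{j=1}^c (1-t^{D_j})/(1-t)$ for $0<t<1$.
\item $2e_1(A)\ge e\sum_{j=1}^c(D_j-1)$.
\item Equality in (2), or in (1) at a single $t$, holds if and only if the associated graded ring is a complete intersection of forms of degrees $D_1,\ldots,D_c$.
\end{enumerate}
We also give an asymptotically sharp upper bound for the Hilbert--Samuel function of an Artinian complete intersection of given length. Nothing is assumed about the depth of the associated graded ring.
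\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(A,\m)$ be a local ring of dimension $d$ and let $G(A)=\bigoplus_{n\ge0}\m^n/\m^{n+1}$. Write the Hilbert series of $G(A)$ as $H_A(t)=h_A(t)/(1-t)^d$. Then $e=h_A(1)$ is the multiplicity of $A$ and $e_1(A)=h_A'(1)$ is its first Hilbert coefficient. For a real number $D>0$ put $[D]_t=(1-t^D)/(1-t)$.

Suppose that $A$ is an equicharacteristic complete intersection. Completion and extension of the residue field do not change $H_A$, so we may write
\[
A=Q/I,\qquad Q=k[[x_1,\ldots,x_{c+d}]],\qquad k \text{ algebraically closed},
\]
with $I$ generated by a regular sequence of length $c\ge1$. We call $A$ \emph{strict of type} $(D_1,\ldots,D_c)$ if $G(A)$ is the quotient of $G(Q)$ by a regular sequence of forms of these degrees. In that case $h_A(t)=\prod_j[D_j]_t$. Puthenpurakal \cite{Pu} reduces several questions on associated graded modules to modules over strict complete intersections. When $A$ is not strict, $G(A)$ may have many more than $c$ equations and need not be Cohen--Macaulay, and little is known about $H_A$. The Artinian case of codimension two is classical \cite{Br,Ia}. Some families defined by two or three equations, mostly of order two, are treated in \cite{ERV,JMR}.

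Singh's exact sequence argument \cite{Si} gives the lower bound $h_A(t)\ge\prod_j[\ord f_j]_t$ on $(0,1)$, where $I=(f_1,\ldots,f_c)$. We prove an upper bound of the same shape. The orders are replaced by the following numbers.

\begin{defn}\label{adm}
A sequence of real numbers $0<D_1\le\cdots\le D_c$ is \emph{admissible} for $A$ if $D_1\cdots D_c=e$ and $I$ has generators $f_1,\ldots,f_c$ such that
\[
e\bigl(Q/(f_1,\ldots,f_j)\bigr)\le D_1\cdots D_j\qquad\text{whenever } D_j<D_{j+1}.
\]
\end{defn}

The constant sequence $D_j=e^{1/c}$ is always admissible. So is $D_j=\mu_j/\mu_{j-1}$, where $\mu_j$ is the multiplicity of the quotient of $Q$ by $j$ general elements of $I$ (see \ref{mixed}). For a strict complete intersection the second sequence is its type.

\begin{thm}\label{main}
Let $A$ be an equicharacteristic complete intersection of multiplicity $e$ and let $D_1,\ldots,D_c$ be admissible for $A$.
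\begin{enumerate}[\rm (1)]
\item $h_A(t)\le\prod_{j=1}^c[D_j]_t$ for $0<t<1$. If $d=0$, the opposite inequality holds for $t>1$.
\item $2e_1(A)\ge e\sum_{j=1}^c(D_j-1)$.
\item Equality holds in {\rm(2)}, or in {\rm(1)} for some $t\neq1$, if and only if the $D_j$ are integers and $A$ is strict of type $(D_1,\ldots,D_c)$.
\end{enumerate}
\end{thm}

Our second result bounds the values of the Hilbert--Samuel function. For $s\in\RR$ let
\[
V_c(s)=\vol\{u\in[0,1]^c\mid u_1+\cdots+u_c\le s\}.
\]

\begin{thm}\label{main2}
Let $A$ be as above and put $D=e^{1/c}$.
\begin{enumerate}[\rm (1)]
\item If $d=0$, then $\sum_{i\ge0}\ell(\m^i/\m^{i+1})\,V_c(s-i)\le e\,V_c(s/D)$ for all $s\in\RR$.
\item The number $e\,V_c((n+c)/D)$ is an upper bound for $\ell(A/\m^{n+1})$ if $d=0$, and for $\ell(\m^n/\m^{n+1})$ if $d=1$.
\end{enumerate}
\end{thm}

\begin{remarkC}
For $A=k[[x_1,\ldots,x_c]]/(x_1^D,\ldots,x_c^D)$ equality holds in (1) for every $s$, and $\ell(A/\m^{n+1})\ge e\,V_c((n+1)/D)$. So (2) is asymptotically sharp as $D\to\infty$. Both theorems fail for Gorenstein rings (see \ref{ex}). To our knowledge no bounds of this kind were known for $c\ge3$.
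\end{remarkC}

The proof has two steps. The first, which we call \emph{toric approximation}, attaches to $f_1,\ldots,f_c$ finitely many concave functions on the orthant $\RR_+^c$. Their integrals over the faces of the orthant are bounded by multiplicities. Their distribution on the unit cube bounds the colengths of the ideals $(f_1^q,\ldots,f_c^q)+\m^n$. In characteristic $p$ these colengths determine $H_A$. The second step shows that linear functions are extremal among all such concave functions.

The first step builds on the convex bodies attached to ideals in \cite{Cu,KK}. Here all the valuations lying over one monomial valuation of $k[[f_1,\ldots,f_c]]$ have to be used together. Degeneration to monomial ideals, and ratios of mixed multiplicities, were used to bound singularity thresholds in \cite{dFEM,DP,Ba}. The colengths above are those of Taylor \cite{Ta}, and the effect of Frobenius on Hilbert functions is also used in \cite{DH}.

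\medskip
\noindent\textbf{Applications}

\smallskip
\noindent\textbf{I.} \textit{The first Hilbert coefficient.}
For Cohen--Macaulay rings Northcott \cite{No} proved $e_1\ge e-1$, and Elias \cite{El} found the possible values of $e_1$ in dimension one. For complete intersections we obtain (see \ref{e1})
\[
e\le\Bigl(1+\frac{2e_1(A)}{ce}\Bigr)^c\qquad\text{and}\qquad 2e_1(A)\ge e\log_2e,
\]
and we determine when equality holds. The first bound should be compared with \cite[Proposition 4.1]{Han}, which applies to every Artinian ring of embedding dimension $c$ and gives $e\le(\alpha+c)^{\alpha+c}/(\alpha^\alpha c^c)$ with $\alpha=e_1/e$.

\smallskip
\noindent\textbf{II.} \textit{Curve singularities.}
A reduced plane curve singularity satisfies $2\delta\ge e(e-1)$. We extend this to complete intersection curves of any codimension, in the form $2\delta\ge ce(e^{1/c}-1)$ (see \ref{delta}).

\smallskip
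\noindent\textbf{III.} \textit{The $a$-invariant.}
By \cite{Pu}, a Cohen--Macaulay ring with $a(G(A))=-d$ is regular. For complete intersections, letting $t\to\infty$ in Theorem \ref{main} gives $a(G(A))+d\ge\sum_j(D_j-1)$ (see \ref{ainv}). For $d=0$ this by-product contains the case of the maximal ideal of a power series ring in a question of Huneke, Musta\c{t}\u{a}, Takagi and Watanabe, whose graded case is proved in \cite{HMTW,HTW}. Our concern is with finite $t$, on which a bound for the top degree gives no information.

\medskip
The paper is arranged as follows. Section 2 collects the facts we quote. Section 3 constructs toric approximations, and Section 4 proves the inequalities for concave functions. In Section 5 we combine the two for Artinian rings. The main theorems are proved in Section 6, and the applications in Section 7.

\section{Notation and Preliminaries}

We write $\ell(-)$ for length, $g^*$ for the initial form of $g$, and $e(z_1,\ldots,z_r;S)$ for the multiplicity of a system of parameters of $S$. We put $\RR_+=[0,\infty)$ and $|u|=\sum u_i$. The exponential function is always written $\exp$.

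\begin{s}\label{orders}
If $g_1,\ldots,g_j$ is a regular sequence in a regular local ring $Q$, then $e(Q/(g_1,\ldots,g_j))\ge\prod\ord g_i$. Equality holds if and only if $g_1^*,\ldots,g_j^*$ is a regular sequence, and then these forms define $G(Q/(g_1,\ldots,g_j))$. See \cite{RV}.
\end{s}

\begin{s}\label{singh}
For $y\in\m$, multiplication by $y$ from $A/\m^n$ to $A/\m^{n+1}$ gives
\[
\ell\bigl(A/((y)+\m^{n+1})\bigr)-\ell(\m^n/\m^{n+1})=\ell\bigl((\m^{n+1}:y)/\m^n\bigr).
\]
So $H_A(t)\le H_{A/(y)}(t)/(1-t)$ coefficientwise. Equality holds if and only if the class $y^*\in\m/\m^2$ is $G(A)$-regular, and then $G(A/(y))=G(A)/(y^*)$.
\end{s}

\begin{s}\label{hm}
Let $A$ be Cohen--Macaulay with $d\ge1$, and let $B$ be its quotient by a minimal reduction of $\m$. By Huckaba and Marley \cite[Section 4]{HM},
\[
e_1(A)\ge\sum_{n\ge1}\ell(\m^nB)=H_B'(1),
\]
with equality if and only if $G(A)$ is Cohen--Macaulay.
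\end{s}

\begin{s}\label{red}\textbf{Artinian reduction.}
Let $A=Q/(f_1,\ldots,f_c)$ be as in the introduction. Choose general linear forms $l_1,\ldots,l_c,y_1,\ldots,y_d$. For every $j$, the forms $l_{j+1},\ldots,l_c,y_1,\ldots,y_d$ then generate a reduction of the maximal ideal of $Q/(f_1,\ldots,f_j)$. Put
\[
R=Q/(y_1,\ldots,y_d),\qquad J_j=(f_1,\ldots,f_j,l_{j+1},\ldots,l_c)R,\qquad B=R/J_c .
\]
Then $R$ is a power series ring in $c$ variables and $\ell(R/J_j)=e(Q/(f_1,\ldots,f_j))$. In particular $\ell(B)=e$.
\end{s}

\begin{s}\label{mixed}
If the $f_i$ are also general, then $\mu_j=\ell(R/J_j)$ is the $j$-th mixed multiplicity of $J_c$ and the maximal ideal of $R$. By Teissier and Rees--Sharp, $\mu_j^2\le\mu_{j-1}\mu_{j+1}$; see \cite{RS} and \cite[Chapter 17]{SH}. So the ratios $\mu_j/\mu_{j-1}$ form an admissible sequence. If $A$ is strict of type $d_1\le\cdots\le d_c$, row reduction of the general equations and \ref{orders} show that $\mu_j=d_1\cdots d_j$.
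\end{s}

\begin{s}\label{gauge}
A \emph{gauge} on $\RR_+^r$ is a continuous concave function $\psi$, homogeneous of degree one, with $\psi(u)\ge|u|$. A gauge is superadditive, and so it is nondecreasing in each variable. For $0\le j\le r$ put
\[
Z_j(\psi)=\int_{\RR_+^{r-j}}\exp\bigl(-\psi(0,\ldots,0,u_{j+1},\ldots,u_r)\bigr)\,du_{j+1}\cdots du_r .
\]
By homogeneity $\vol\{\psi<s\}=Z_0(\psi)s^r/r!$ for $s>0$.
\end{s}

\section{Toric approximation}

\begin{s}\label{setup}\textbf{Setup.}
Let $S$ be a complete normal local domain of dimension $r$ with an algebraically closed coefficient field $k$. Let $f_1,\ldots,f_r$ be a system of parameters and let $\A$ be a proper ideal containing it. Let $L$ be the fraction field of $S$ and put $T=k[[f_1,\ldots,f_r]]$. Then $S$ is a finite $T$-module of rank $e(f_1,\ldots,f_r;S)$. The characteristic of $k$ is arbitrary in this section.
\end{s}

\begin{definition}
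A \emph{toric approximation} of these data is a finite family of positive integers $N_\phi$ and gauges $\psi_\phi$ on $\RR^r_+$ with the following properties.
\begin{enumerate}[\rm (T1)]
\item $\sum_\phi N_\phi=e(f_1,\ldots,f_r;S)$.
\item If $z_{j+1},\ldots,z_r\in\A$ and $f_1,\ldots,f_j,z_{j+1},\ldots,z_r$ is a system of parameters, then
\[
\sum_\phi N_\phi Z_j(\psi_\phi)\le e(f_1,\ldots,f_j,z_{j+1},\ldots,z_r;S).
\]
\item For $s>0$ put $I_q=(f_1^q,\ldots,f_r^q)+\A^{\lceil sq\rceil}$. Then
\[
\limsup_{q\to\infty}\frac{\ell(S/I_q)}{q^r}\le\sum_\phi N_\phi\vol\{u\in[0,1]^r\mid\psi_\phi(u)\le s\}.
\]
\end{enumerate}
\end{definition}

\begin{theorem}\label{toric}
With hypotheses as in \ref{setup}, a toric approximation exists.
\end{theorem}

The proof occupies the rest of the section.

\begin{s}\label{flags}\textbf{Flags.}
We define by induction on $r$ a finite set of \emph{flags} $\phi$, and for each flag a valuation $v_\phi\colon L^\times\to\QQ^r$. Here $\QQ^r$ is ordered lexicographically. If $r=0$ there is one flag, with the trivial valuation.

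Let $r\ge1$ and let $P$ be a minimal prime of $f_1S$. Put $a_P=\ord_P(f_1)$ and let $S^{(P)}$ be the normalization of $S/P$. The ring $S^{(P)}$, with the images of $f_2,\ldots,f_r$ and the ideal $\A S^{(P)}$, again satisfies \ref{setup}. A flag of $S$ is a pair $\phi=(P,\phi')$, where $\phi'$ is a flag of $S^{(P)}$. Thus a flag is a sequence of $r$ primes. For $x\in L^\times$ with $\ord_P(x)=m$ put
\[
v_\phi(x)=\frac1{a_P}\Bigl(m,\ v_{\phi'}\bigl(\overline{x^{a_P}f_1^{-m}}\bigr)\Bigr),
\]
where the bar is the residue at $P$. This is the composite of the valuations $\ord_P$ and $v_{\phi'}$. The following facts are immediate by induction.
\begin{enumerate}[\rm (a)]
\item For $0\ne g\in T$, the vector $v_\phi(g)$ is the least exponent in the power series $g$. It does not depend on $\phi$, and we write it $v(g)$.
\item The value group $\Lambda_\phi$ contains $\Z^r$ with finite index $N_\phi=a_PN_{\phi'}$.
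\item If $\phi$ and $\chi$ have the same first $i$ primes, then $v_\phi(x)$ and $v_\chi(x)$ have the same first $i$ coordinates.
\end{enumerate}
For every system of parameters $f_1,z_2,\ldots,z_r$, additivity of multiplicities gives
\begin{equation}\label{assoc}
e(f_1,z_2,\ldots,z_r;S)=\sum_Pa_P\,e(z_2,\ldots,z_r;S^{(P)}).
\end{equation}
Together with (b), this proves (T1) by induction.
\end{s}

\begin{s}\label{lead}
We say that $x\in L^\times$ \emph{leads at} $(\phi,u)$ if $v_\phi(x)=u\le v_\chi(x)$ for all flags $\chi$. It leads \emph{strictly} if moreover $u<v_\chi(x)$ for all $\chi\ne\phi$. If $x$ leads at $(\phi,u)$ and $x'$ leads at $(\phi,u')$, then $xx'$ leads at $(\phi,u+u')$, and it leads strictly if one of the factors does. A nonzero $g\in T$ leads at $(\phi,v(g))$ for every $\phi$.
\end{s}

\begin{lemma}\label{approx}
For every flag $\phi$ and every $u\in\Lambda_\phi$, some element of $L$ leads strictly at $(\phi,u)$.
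\end{lemma}

\begin{proof}
We first find $\xi\in L^\times$ with $v_\phi(\xi)=0$ and with the following property: if $\chi$ first differs from $\phi$ at the $i$-th prime, then the $i$-th coordinate of $v_\chi(\xi)$ is positive. For $r=0$ take $\xi=1$. Otherwise let $\phi=(P,\phi')$ and let $\xi'$ be such an element for $\phi'$. Apply the Chinese remainder theorem in the semilocalization of $S$ at the minimal primes of $f_1S$. It gives $\xi$ with residue $\xi'$ at $P$ and residue zero at the other primes, and this $\xi$ works.

Now choose $x$ with $v_\phi(x)=u$. By \ref{flags}(c), $x\xi^m$ leads strictly at $(\phi,u)$ for $m\gg0$.
\end{proof}

\begin{s}\label{mono}\textbf{Monomials.}
For each $\phi$ choose a set $\mathcal B_\phi$ of $N_\phi$ elements which lead strictly at $\phi$ and whose values represent $\Lambda_\phi/\Z^r$. After multiplying by a nonzero element of $T$ we may assume $\mathcal B_\phi\subset S$. For $b\in\mathcal B_\phi$ and $\alpha\in\N^r$ we call $bf^\alpha$ a \emph{monomial of type $\phi$ and exponent $v_\phi(b)+\alpha$}. A monomial is determined by its type and exponent. The exponents of type $\phi$ form $N_\phi$ translates of $\N^r$. They include every point of $\Lambda_\phi$ whose coordinates are all large.
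\end{s}

\begin{lemma}\label{orth}
Let $x=\sum_bg_bb$, where $b$ runs over $\bigcup_\phi\mathcal B_\phi$ and the $g_b\in T$ are not all zero. Expand $x$ in monomials and let $u$ be the least exponent that occurs. Then $v_\phi(x)=u$ if a monomial of type $\phi$ and exponent $u$ occurs, and $v_\phi(x)>u$ otherwise. In particular $x\neq0$.
\end{lemma}

\begin{proof}
Let $b\in\mathcal B_\chi$ with $g_b\ne0$. The term $g_bb$ leads strictly at $(\chi,u_b)$, where $u_b=v(g_b)+v_\chi(b)$ is its least exponent. For fixed $\chi$ the $u_b$ are distinct modulo $\Z^r$. So every term has $v_\phi\ge u$, and at most one has $v_\phi=u$. There is such a term exactly when $u_b=u$ for some $b\in\mathcal B_\phi$.
\end{proof}

\begin{s}\label{cone}\textbf{The gauges.}
By Lemma \ref{orth} and (T1), $E=\bigoplus_bTb$ is a free submodule of $S$ of full rank. Fix $0\ne\Delta\in T$ with $\Delta S\subseteq E$. Put
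\[
\Gamma_\phi=\{(u,n)\in\Lambda_\phi\times\N\mid\text{some element of }\A^n\text{ leads at }(\phi,u)\}.
\]
This is a semigroup by \ref{lead}. As $f_i\in\A$, it contains $(\varepsilon_i,0)$ and $(\varepsilon_i,1)$, where $\varepsilon_i$ is the $i$-th unit vector.

Choose $\nu$ with $\A^\nu\subseteq(f_1,\ldots,f_r)$, and let $x\in\A^n$ lead at $(\phi,u)$. Then $\Delta x^{\nu m}\in(f_1,\ldots,f_r)^{nm}E$. So $v(\Delta)+\nu mu$ is the exponent of a monomial $bf^\alpha$ with $|\alpha|\ge nm$. Letting $m\to\infty$ we get $u\in\RR_+^r$ and $n\le\nu|u|$.

Therefore the closed convex cone generated by $\Gamma_\phi$ has the form
\[
C_\phi=\{(u,n)\in\RR_+^r\times\RR\mid 0\le n\le\psi_\phi(u)\},
\]
where $\psi_\phi$ is finite, concave, homogeneous and upper semicontinuous, and $\psi_\phi(u)\ge|u|$. It is also lower semicontinuous. Indeed, for $\eta>0$ all points $u'$ near $u$ satisfy $u'\ge(1-\eta)u$ in each coordinate, and then $\psi_\phi(u')\ge(1-\eta)\psi_\phi(u)$. So $\psi_\phi$ is a gauge.
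\end{s}

\begin{lemma}\label{face}
If $\phi=(P,\phi')$, then $\psi_\phi(0,u')\ge\psi_{\phi'}(u')$ for all $u'\in\RR_+^{r-1}$.
\end{lemma}

\begin{proof}
Put $T'=k[[f_2,\ldots,f_r]]\subseteq S/P$. Choose $0\ne g_1\in T'$ with $g_1S^{(P)}\subseteq S/P$. Every nonzero ideal of $S/P$ contains a nonzero element of $T'$. So there is $w\in S$ which lies in all minimal primes of $f_1S$ other than $P$, and whose image in $S/P$ is a nonzero element $g_2\in T'$.

Let $x'\in\A^nS^{(P)}$ lead at $(\phi',u')$. Lift $g_1x'^m\in\A^{nm}(S/P)$ to $x_m\in\A^{nm}$. If $\chi$ does not begin with $P$, the first coordinate of $v_\chi(wx_m)$ is positive. If $\chi=(P,\chi')$, then $v_\chi(wx_m)=(0,v(g_1g_2)+mv_{\chi'}(x'))$. Hence $(0,v(g_1g_2)+mu',mn)\in\Gamma_\phi$. Divide by $m$ and let $m\to\infty$ to get $(0,u',n)\in C_\phi$. Thus $\{0\}\times C_{\phi'}\subseteq C_\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{toric}]
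We have proved (T1), and the case $r=0$ is trivial.

\emph{Proof of} (T2). First let $j=0$. Consider the monomials whose type $\phi$ and exponent $u$ satisfy $\psi_\phi(u)<n$. By Lemma \ref{orth}, a nontrivial $k$-linear combination of them leads at one of these pairs $(\phi,u)$. So it does not lie in $\A^n$. Counting these monomials gives
\[
\ell(S/\A^n)\ge\sum_\phi N_\phi Z_0(\psi_\phi)\frac{n^r}{r!}-o(n^r).
\]
Hence $\sum N_\phi Z_0(\psi_\phi)\le e(\A)\le e(z_1,\ldots,z_r;S)$. For $j\ge1$, Lemma \ref{face} gives $Z_j(\psi_\phi)\le Z_{j-1}(\psi_{\phi'})$. Now use induction on $r$ and \eqref{assoc}.

\emph{Proof of} (T3). Fix $\eta>0$ and consider the compact convex sets
\[
\Omega_\phi=\{z\in[\eta,1-\eta]^r\mid\psi_\phi(z)\ge s+\eta\}.
\]

\emph{Claim:} Let $q\gg0$ and let $u\in q\Omega_\phi$ be an exponent of type $\phi$. Then some element of $E\cap I_q$ leads strictly at $(\phi,u)$.

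The rays through the elements of the semigroup $\Gamma_\phi$ are dense in $C_\phi$. So for each $z\in\Omega_\phi$ there is $(u',n)\in\Gamma_\phi$ with $n\ge1$ and with $u'/n$ as close as we like to $z/(s+\eta)$. In particular we can arrange that every coordinate of $z-su'/n$ is positive. By compactness finitely many pairs $(u',n)$ suffice, and there is a common lower bound $\eta'>0$ for these coordinates.

Take the pair $(u',n)$ that serves $z=u/q$. Let $x\in\A^n$ lead at $(\phi,u')$ and put $m=\lceil sq/n\rceil$. The point $u-mu'-v(\Delta)$ lies in $\Lambda_\phi$ and its coordinates are at least $\eta'q-O(1)$. For $q\gg0$ it is therefore the exponent of a monomial $w$ of type $\phi$. The element $\Delta wx^m$ proves the claim.

By Lemma \ref{orth}, an element as in the claim is a nonzero multiple of the monomial of type $\phi$ and exponent $u$, plus monomials of greater exponent. The monomials $bf^\alpha$ with all $\alpha_i<q$ form a basis of $E/(f_1^q,\ldots,f_r^q)E$, and the leading monomial belongs to this basis. So the elements given by the claim are linearly independent in this quotient, and
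\[
\ell\bigl(E/(E\cap I_q)\bigr)\le\sum_\phi N_\phi(1-\vol\Omega_\phi)\,q^r+o(q^r).
\]
The $T$-module $S/E$ has dimension less than $r$, so $\ell(S/(E+I_q))=O(q^{r-1})$. Add the two estimates and let $\eta\to0$.
\end{proof}

\section{Two inequalities for concave functions}

Both inequalities rest on the following lemma in one variable.

\begin{lemma}\label{chord}
Let $\rho\colon\RR_+\to\RR$ be continuous, convex and nonincreasing. Let $\Gamma\colon\RR\to\RR_+$ be continuous and nondecreasing, and assume that $g=\Gamma\circ\rho$ is integrable. Then there is a nonincreasing affine function $\rho_0$ such that $g_0=\Gamma\circ\rho_0$ has the following properties.
\begin{enumerate}[\rm (a)]
\item $\int_0^\infty g_0\le\int_0^\infty g$. If $\Gamma$ is strictly increasing, equality forces $\rho=\rho_0$.
\item $\int_0^1\Phi(g_0)\le\int_0^1\Phi(g)$ for every convex function $\Phi$ on the range of $\Gamma$ with finite right derivative $\Phi'$.
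\end{enumerate}
\end{lemma}

\begin{proof}
Consider the lines through $(1,\rho(1))$. The left tangent lies below $\rho$, and the chord to $(0,\rho(0))$ lies above $\rho$ on $[0,1]$. So some line $\rho_0$ between these two has $\int_0^1g_0=\int_0^1g$. Its slope is at most that of the left tangent, so $\rho_0\le\rho$ on $[1,\infty)$. This gives the inequality in (a). If $\Gamma$ is strictly increasing and equality holds, then $\rho=\rho_0$ on $[1,\infty)$. Convexity then gives $\rho\ge\rho_0$ on $[0,1]$, and the equality of the integrals there gives $\rho=\rho_0$.

The convex function $\rho-\rho_0$ is nonnegative at $0$ and vanishes at $1$. So there is $y_0\in[0,1]$ with $g\ge g_0$ on $[0,y_0]$ and $g\le g_0$ on $[y_0,1]$. As $\Phi'(g_0)$ is nonincreasing, on $[0,1]$ we have
\[
\Phi(g)-\Phi(g_0)\ge\Phi'(g_0)\,(g-g_0)\ge\Phi'(g_0(y_0))\,(g-g_0).
\]
Integration gives (b).
\end{proof}

\begin{s}\label{means}\textbf{Exponential means.}
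For a bounded function $X$ on a probability space and $\sigma\in\RR$ put
\[
M_\sigma(X)=\frac1\sigma\log\int\exp(\sigma X)\quad(\sigma\ne0),\qquad M_0(X)=\int X.
\]
This mean is increasing in $X$, nondecreasing in $\sigma$, and commutes with adding constants. On a product space it can be computed one variable at a time. Functions on $\RR_+^c$ are averaged over $[0,1]^c$.

Fix $\sigma$. For $\lambda>0$ let $m(\lambda)$ be the mean of $y\mapsto\lambda y$, and put $\beta(\lambda)=\lambda m'(\lambda)$. For $\sigma=0$ both equal $\lambda/2$. Otherwise
\[
m(\lambda)=\frac1\sigma\log\frac{\exp(\sigma\lambda)-1}{\sigma\lambda},\qquad
1+\sigma\beta(\lambda)=\frac{\sigma\lambda}{1-\exp(-\sigma\lambda)}.
\]
The function $x/(1-\exp(-x))$ is positive and strictly increasing on $\RR$, with value $1$ at $0$. Hence $\beta$ is positive and strictly increasing, and $1+\sigma\beta(\lambda)>0$.
\end{s}

\begin{lemma}\label{onevar}
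Let $D>0$ and $\beta=\beta(D)$. Let $\psi\colon\RR_+\to\RR$ be continuous, concave and nondecreasing, with $\psi(y)-y$ bounded below. Then
\[
M_\sigma(\psi)\ge m(D)-\beta\log(D/\beta)-\beta\log\int_0^\infty\exp(-\psi/\beta).
\]
Equality forces $\psi(y)=\psi(0)+Dy$ for all $y\geq 0$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{chord} with $\rho=-\psi$ and $\Gamma(x)=\exp(x/\beta)$. Take $\Phi(g)=g^{-\sigma\beta}/\sigma$, or $\Phi(g)=-\beta\log g$ if $\sigma=0$. This function is convex because $1+\sigma\beta>0$. Write $\rho_0(y)=-a-\lambda y$. By (a) we have $\lambda>0$ and
\[
\beta\log\int_0^\infty\exp(-\psi/\beta)\ge-a-\beta\log(\lambda/\beta),
\]
with equality only if $\psi(y)=a+\lambda y$. By (b), $M_\sigma(\psi)\ge a+m(\lambda)$. Add these inequalities. The function $m(\lambda)-\beta\log(\lambda/\beta)$ has derivative $(\beta(\lambda)-\beta)/\lambda$, so it has a unique minimum at $\lambda=D$.
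\end{proof}

\begin{proposition}\label{laplace}
Let $\psi$ be a gauge on $\RR_+^c$ and let $0<D_1\le\cdots\le D_c$. Put $\beta_0=0$, $\beta_i=\beta(D_i)$ and $\gamma_j=\beta_{j+1}-\beta_j\ge0$. Then
\[
M_\sigma(\psi)\ge\sum_{i=1}^cm(D_i)-\sum_{j=0}^{c-1}\gamma_j\log\bigl(D_{j+1}\cdots D_c\,Z_j(\psi)\bigr).
\]
Equality forces $\psi(u)=\sum D_iu_i$.
\end{proposition}

\begin{proof}
Put $\psi_0=\psi$ and
\[
\psi_i(u_{i+1},\ldots,u_c)=-\beta_i\log\int_0^\infty\exp(-\psi_{i-1}/\beta_i)\,du_i .
\]
By induction, each $\psi_i$ is nondecreasing, and $\psi_i-(u_{i+1}+\cdots+u_c)$ is bounded below. It is continuous by dominated convergence and concave by H\"older's inequality. So we may apply Lemma \ref{onevar} in the variables $u_1,\ldots,u_c$ in turn. We get
\begin{equation}\label{iter}
M_\sigma(\psi)\ge\sum_{i=1}^c\bigl(m(D_i)-\beta_i\log(D_i/\beta_i)\bigr)+\psi_c .
\end{equation}

Next we estimate the constant $\psi_c$. Put
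\[
\chi_j(u)=\psi(0,\ldots,0,u_{j+1}/\beta_{j+1},\ldots,u_c/\beta_c).
\]
Since $\sum_{j<i}\gamma_j=\beta_i$, superadditivity gives $\psi\ge\sum_j\gamma_j\chi_j$. Put $Y_{j,i}=\exp(-\chi_j)$ for $i\le j$. For $i>j$ let $Y_{j,i}$ be the integral of $\exp(-\chi_j)$ over $u_{j+1},\ldots,u_i\in\RR_+$. We claim that
\[
\exp(-\psi_i)\le\prod_{j=0}^{c-1}Y_{j,i}^{\gamma_j}.
\]
This has just been shown for $i=0$. To pass from $i-1$ to $i$, raise both sides to the power $1/\beta_i$ and integrate in $u_i$. The factors with $j\ge i$ do not involve $u_i$. The exponents $\gamma_j/\beta_i$ of the others add up to $1$, so H\"older's inequality proves the claim.

Now $Y_{j,c}=\beta_{j+1}\cdots\beta_cZ_j(\psi)$. Hence $\psi_c\ge-\sum_i\beta_i\log\beta_i-\sum_j\gamma_j\log Z_j(\psi)$. Substituting this in \eqref{iter} gives the inequality.

Suppose that equality holds. By continuity, the $i$-th use of Lemma \ref{onevar} is an equality for all $u_{i+1},\ldots,u_c\in[0,1]$. For these values $\psi_{i-1}=D_iu_i+\psi_{i-1}|_{u_i=0}$, and so $\psi_i$ differs from $\psi_{i-1}|_{u_i=0}$ by a constant. Thus $\psi-\sum D_iu_i$ is constant on the cube. It is zero by homogeneity.
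\end{proof}

\begin{s}\label{theta}
Define $\Theta_c\colon\RR_+\to[0,1]$ by $\Theta_c(s^c/c!)=V_c(s)$. Its derivative at $s^c/c!$ is the proportion of the simplex $\{u\in\RR_+^c\mid|u|=s\}$ that lies in the unit cube. This proportion does not increase with $s$. So $\Theta_c$ is nondecreasing and concave.
\end{s}

\begin{proposition}\label{iso}
Let $K\subseteq\RR_+^c$ be a closed convex set such that $C=\RR_+^c\setminus K$ is bounded. Then $\vol(C\cap[0,1]^c)\le\Theta_c(\vol C)$.
\end{proposition}

\begin{proof}
\emph{Case 1: $C$ is a simplex $\{\sum_i\exp(\alpha_i)u_i<1\}$.} Here we follow Yu \cite{Yu}. Substitute $u_i=\exp(w_i)$. Then $\vol(C\cap[0,1]^c)$ is the integral in $w$ of $\exp(\sum w_i)$ over the set
\[
\Bigl\{w_1,\ldots,w_c\le0,\ \ \sum_i\exp(\alpha_i+w_i)<1\Bigr\},
\]
which is convex in $(\alpha,w)$. By Pr\'ekopa's theorem \cite{Pr}, marginals of log-concave functions are log-concave. So this volume is a symmetric log-concave function of $\alpha$. It does not decrease if we replace each $\alpha_i$ by the average of all of them. This replacement preserves $\vol C$, and afterwards the assertion is an equality.

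\emph{Case 2: the general case.} We use induction on $c$, the case $c=1$ being clear. Put $n=c-1$ and let $C_y\subset\RR_+^n$ be the slice $u_c=y$. For $\omega\in\RR_+^n$ with $|\omega|=1$, let $\rho_\omega(y)$ be the least $x\ge0$ with $(x\omega,y)\in K$. Since $K$ is closed and convex and $K+\RR^c_+\subseteq K$, the function $\rho_\omega$ is continuous, convex and nonincreasing. The function
\[
\rho(y)=(n!\vol C_y)^{1/n}
\]
is the $L^n$-norm of $\omega\mapsto\rho_\omega(y)$ for the uniform probability measure. So it has the same three properties. (Its convexity is a case of the coconvex Brunn--Minkowski inequality \cite{KT}.)

Put $\Gamma(x)=\max(x,0)^n/n!$. Then $\vol C=\int_0^\infty\Gamma(\rho)$, and by induction
\[
\vol(C\cap[0,1]^c)\le\int_0^1\Theta_n(\Gamma(\rho)).
\]
Apply Lemma \ref{chord} with $\Phi=-\Theta_n$, and write $\rho_0(y)=a-by$. The set
\[
C'=\{u\in\RR_+^c\mid u_1+\cdots+u_n+bu_c<a\}
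\]
satisfies $\vol C'\le\vol C$ and $\vol(C'\cap[0,1]^c)\ge\vol(C\cap[0,1]^c)$. It has finite volume, so it is empty or a simplex. Now use Case 1.
\end{proof}

\section{Artinian complete intersections}

\begin{s}\label{setupA}\textbf{Setup.}
Let $(R,\n)=k[[x_1,\ldots,x_c]]$ with $k$ algebraically closed. Let $f_1,\ldots,f_c\in\n$, and let $l_1,\ldots,l_c$ be linear forms such that all the ideals $J_j=(f_1,\ldots,f_j,l_{j+1},\ldots,l_c)$ are $\n$-primary. Thus $J_0=\n$. Put $J=J_c$, $B=R/J$, $e=\ell(B)$ and $H_B(t)=\sum h_it^i$. Let $0<D_1\le\cdots\le D_c$ have product $e$, and assume that $\ell(R/J_j)\le D_1\cdots D_j$ whenever $D_j<D_{j+1}$.
\end{s}

\begin{lemma}\label{frob}
If $k$ has characteristic $p>0$ and $q$ is a power of $p$, then
\[
\ell\bigl(R/((f_1^q,\ldots,f_c^q)+\n^n)\bigr)=\sum_ih_i\,\#\bigl\{\alpha\in\{0,\ldots,q-1\}^c\bigm| qi+|\alpha|<n\bigr\}.
\]
\end{lemma}

\begin{proof}
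Every $g\in R$ is uniquely a sum $\sum_\alpha g_\alpha^qx^\alpha$ with $\alpha\in\{0,\ldots,q-1\}^c$. We have $g\in(f_1^q,\ldots,f_c^q)$ if and only if all $g_\alpha\in J$. We have $g\in\n^n$ if and only if $q\ord g_\alpha+|\alpha|\ge n$ for all $\alpha$. So the summand indexed by $\alpha$ contributes the sum of the $h_i$ with $qi+|\alpha|<n$.
\end{proof}

\begin{theorem}\label{artin}
With hypotheses as in \ref{setupA}:
\begin{enumerate}[\rm (1)]
\item $(t-1)\bigl(H_B(t)-\prod_j[D_j]_t\bigr)\ge0$ for all $t>0$, $t\neq 1$.
\item $2H_B'(1)\ge e\sum_j(D_j-1)$.
\item If equality holds in {\rm(2)}, or in {\rm(1)} for one $t$, then $H_B(t)=\prod_j[D_j]_t$ for all $t$.
\item $\sum_ih_iV_c(s-i)\le e\,V_c(s/e^{1/c})$ for all $s\in\RR$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Reduction to characteristic $p$.} Suppose that $k$ has characteristic zero. Choose $n_0$ with $\n^{n_0}\subseteq\n J_j$ for all $j$. By Nakayama's lemma, truncating the $f_i$ modulo $\n^{n_0}$ does not change the ideals $J_j$. So we may assume that the $f_i$ and $l_i$ are polynomials over a finitely generated subring $k_0\subset k$.

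The numbers $\ell(R/(J_j+\n^n))$ with $n\le n_0+1$ are coranks of finitely many matrices over $k_0$. They are therefore unchanged modulo a suitable maximal ideal of $k_0$. They agree for $n=n_0$ and $n=n_0+1$, so the specialized ideals again contain $\n^{n_0}$. Thus the Hilbert functions of all the rings $R/J_j$ are preserved. The hypotheses and the assertions involve only these functions. So we may assume that $k$ is algebraically closed of characteristic $p>0$.

\emph{The basic comparison.} Let $(N_\phi,\psi_\phi)$ be a toric approximation for $S=R$ and $\A=\n$. By (T1), $\sum N_\phi=e$. By (T2), $\sum N_\phi Z_j(\psi_\phi)\le\ell(R/J_j)$. Put $n=\lceil sq\rceil$ in Lemma \ref{frob}, divide by $q^c$ and use (T3). We get
\begin{equation}\label{master}
\sum_ih_iV_c(s-i)\le\sum_\phi N_\phi\vol\{u\in[0,1]^c\mid\psi_\phi(u)\le s\}
\end{equation}
for $s>0$. For $s\le0$ both sides vanish.

(4) Let $s>0$. By Proposition \ref{iso}, the right side of \eqref{master} is at most $\sum N_\phi\Theta_c(Z_0(\psi_\phi)s^c/c!)$. The function $\Theta_c$ is concave and nondecreasing, and $\sum N_\phi Z_0(\psi_\phi)\le1$. So this sum is at most $e\,\Theta_c(s^c/(e\,c!))=e\,V_c(s/e^{1/c})$.

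(1) and (2). Choose independently an integer $i$ with probability $h_i/e$, a flag $\phi$ with probability $N_\phi/e$, and a uniformly distributed point $u\in[0,1]^c$. Put $X=i+|u|$ and $Y=\psi_\phi(u)$. Then \eqref{master} says that $\Pr(X\le s)\le\Pr(Y\le s)$ for all $s$. Hence, for every $\sigma$,
\begin{equation}\label{XY}
M_\sigma(X)\ge M_\sigma(Y),
\end{equation}
with equality only if $X$ and $Y$ have the same distribution.

Fix $\sigma$ and use the notation of Proposition \ref{laplace}. Put
\[
W_j(\phi)=D_{j+1}\cdots D_c\,Z_j(\psi_\phi),\qquad U(\phi)=-\sum_j\gamma_j\log W_j(\phi).
\]
If $\gamma_j>0$, then $j=0$ or $D_j<D_{j+1}$. In both cases the expected value of $W_j$ is at most $D_{j+1}\cdots D_c\,\ell(R/J_j)/e\le1$. Since $\sum\gamma_j=\beta_c$, H\"older's inequality shows that $\exp(-U/\beta_c)$ has expected value at most $1$. That is, $M_{-1/\beta_c}(U)\ge0$. By \ref{means} we have $\sigma>-1/\beta_c$, so $M_\sigma(U)\ge0$. Proposition \ref{laplace} now gives
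\begin{equation}\label{YD}
M_\sigma(Y)\ge\sum_jm(D_j)+M_\sigma(U)\ge\sum_jm(D_j).
\end{equation}
Equality here forces $\psi_\phi(u)=\sum D_ju_j$ for every $\phi$.

On the other hand $M_\sigma(X)=M_\sigma(i)+c\,m(1)$. Therefore
\begin{equation}\label{final}
M_\sigma(i)\ge\sum_j\bigl(m(D_j)-m(1)\bigr).
\end{equation}
For $\sigma=0$ this is (2). For $\sigma\ne0$ and $t=\exp\sigma$ it reads
\[
\frac1\sigma\log\frac{H_B(t)}e\ge\frac1\sigma\log\prod_j\frac{[D_j]_t}{D_j},
\]
which is (1).

(3) Suppose that \eqref{final} is an equality for one $\sigma$. Then so are \eqref{XY} and \eqref{YD}. Hence $X$ has the same distribution as $\sum D_ju_j$, and \eqref{final} is an equality for every $\sigma$.
\end{proof}

\begin{lemma}\label{strict}
With hypotheses as in \ref{setupA}, assume that $H_B(t)=\prod_j[D_j]_t$ for all $t$. Then the $D_j$ are integers and $B$ is strict of type $(D_1,\ldots,D_c)$.
\end{lemma}

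\begin{proof}
The product $\prod(1-t^{D_j})$ is a polynomial. If some $D_j$ were not an integer, the term $t^{D_j}$ coming from the least such $D_j$ could not cancel. So all $D_j$ are integers.

Let $j=0$ or $D_j<D_{j+1}$. Suppose that $(f_1,\ldots,f_j)=(g_1,\ldots,g_j)$, where $g_1^*,\ldots,g_j^*$ is a regular sequence of degrees $D_1,\ldots,D_j$. The Hilbert series of $R/(g_1,\ldots,g_j)$ is $\prod_{i\le j}(1-t^{D_i})/(1-t)^c$. It agrees with $H_B(t)$ in degrees less than $D_{j+1}$. Hence
\[
J\subseteq(g_1,\ldots,g_j)+\n^{D_{j+1}}.
\]
Let $j'$ be the largest index with $D_{j'}=D_{j+1}$. For $j<i\le j'$ choose $g_i\in\n^{D_i}$ congruent to $f_i$ modulo $(g_1,\ldots,g_j)$. Then $(g_1,\ldots,g_{j'})=(f_1,\ldots,f_{j'})$ and
\[
e\bigl(R/(g_1,\ldots,g_{j'})\bigr)\le\ell(R/J_{j'})\le D_1\cdots D_{j'}\le\prod_{i\le j'}\ord g_i .
\]
By \ref{orders}, $g_1^*,\ldots,g_{j'}^*$ is a regular sequence of degrees $D_1,\ldots,D_{j'}$. Repeat this until $j'=c$.
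\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{main}]
Take generators of $I$ as in Definition \ref{adm} and form the Artinian reduction $B=A/(y_1,\ldots,y_d)$ of \ref{red}. It satisfies \ref{setupA}. Applying \ref{singh} $d$ times gives $h_A(t)\le H_B(t)$ for $0<t<1$. By \ref{hm}, $e_1(A)\ge H_B'(1)$. So (1) and (2) follow from Theorem \ref{artin}.

If $A$ is strict of type $(D_1,\ldots,D_c)$, then $h_A(t)=\prod[D_j]_t$ and equality holds throughout. Conversely, suppose that one of the equalities in (3) holds. Then the same equality holds for $B$. By Theorem \ref{artin}(3) and Lemma \ref{strict}, $B$ is strict of type $(D_1,\ldots,D_c)$. This completes the proof if $d=0$.

If $d\ge1$, we also have $h_A(t)=H_B(t)$ for some $t\in(0,1)$, or $e_1(A)=H_B'(1)$. By \ref{singh} or \ref{hm} respectively, $y_1^*,\ldots,y_d^*$ is a $G(A)$-regular sequence and $G(B)=G(A)/(y_1^*,\ldots,y_d^*)$. So $G(A)$ has the same graded Betti numbers over $G(Q)$ as $G(B)$ has over $G(R)$. Thus $A$ is strict of the same type.
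\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Part (1) is Theorem \ref{artin}(4). For (2) put $s=n+c$ and note that $V_c(s-i)=1$ for $i\le n$. If $d=1$, use also $\ell(\m^n/\m^{n+1})\le\ell(B/\m^{n+1}B)$, which holds by \ref{singh}.
\end{proof}

\begin{example}\label{ex}
(a) The semigroup ring $A=k[[z^6,z^7,z^{15}]]$ is defined by $x_2^3-x_1x_3$ and $x_3^2-x_1^5$. Here $\mu_1=2$ and $\mu_2=6$, so $(D_1,D_2)=(2,3)$. We have
\[
h_A(t)=1+2t+t^2+t^3+t^5,\qquad [2]_t[3]_t=1+2t+2t^2+t^3 .
\]
The difference $t^2-t^5$ is positive on $(0,1)$, but its coefficients have both signs.

(b) An Artinian Gorenstein ring with Hilbert function $1,3,1$ has $c=3$, $e=5$ and $2e_1=10<15(5^{1/3}-1)$. So Theorem \ref{main}(2) fails for Gorenstein rings. So do Theorem \ref{main}(1) and Theorem \ref{main2}(1), since each implies that inequality.
\end{example}

\section{Applications}

Throughout this section $A=Q/I$ is an equicharacteristic complete intersection and $D_1,\ldots,D_c$ is admissible for $A$.

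\begin{corollary}\label{e1}
We have $2e_1(A)\ge ce(e^{1/c}-1)$, with equality if and only if $A$ is strict with all degrees equal. If $A$ is not regular, then $2e_1(A)\ge e\log_2e$, with equality if and only if $G(A)$ is a complete intersection of quadrics.
\end{corollary}

\begin{proof}
The first assertion is Theorem \ref{main} for the constant sequence $D=e^{1/c}$. For the second, take a minimal presentation. Then $D\ge2$ by \ref{orders}. So $D-1\ge\log_2D$, with equality only for $D=2$.
\end{proof}

\begin{corollary}\label{delta}
Let $A$ be complete and reduced of dimension one, with normalization $\overline A$, and put $\delta=\ell(\overline A/A)$. Then
\[
2\delta\ge e\sum_j(D_j-1)\ge ce(e^{1/c}-1).
\]
The first inequality is an equality if and only if $A$ is strict of type $(D_1,\ldots,D_c)$ and the blow-up of $\m$ is normal.
\end{corollary}

\begin{proof}
The blow-up is $A'=\bigcup_n(\m^n:\m^n)\subseteq\overline A$, and $e_1(A)=\ell(A'/A)$ by \cite[Section 1]{Li}. Apply Theorem \ref{main} and the inequality between the arithmetic and geometric means.
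\end{proof}

\begin{corollary}\label{ainv}
Let $a$ be the largest $n$ with $H^d_{G(A)_+}(G(A))_n\neq0$. Then $a+d\ge\sum_j(D_j-1)$.
\end{corollary}

\begin{proof}
Let $B=A/(y_1,\ldots,y_d)$ be as in \ref{red}. Letting $t\to\infty$ in Theorem \ref{artin}(1) gives $\deg H_B\ge\sum(D_j-1)$. It remains to show that $\m^{a+d+1}B=0$. This is clear for $d=0$, so let $d\ge1$.

Put $\mathcal R=\bigoplus_{n\in\Z}\m^nz^n$, and let $H$ be the $d$-th local cohomology of $\mathcal R$ with respect to $y_1z,\ldots,y_dz$. As the $y_i$ generate a reduction of $\m$, we have $H_n=0$ for $n\gg0$. As $G(A)=\mathcal R/(z^{-1})$, the map $z^{-1}\colon H_{n+1}\to H_n$ is onto for $n>a$. So $H_{a+1}=0$. For $w\in\m^{a+d+1}$, the \v{C}ech class of $wz^{a+d+1}/(y_1z\cdots y_dz)$ therefore vanishes. Thus $(y_1\cdots y_d)^Nw\in(y_1^{N+1},\ldots,y_d^{N+1})$ for some $N$. Since the $y_i$ form a regular sequence, $w\in(y_1,\ldots,y_d)$.
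\end{proof}

We have not settled the following two questions.

\begin{question}
Do Theorems \ref{main} and \ref{main2} hold for complete intersections that do not contain a field? Our proof uses a field in Section 3 and Frobenius in Lemma \ref{frob}.
\end{question}

\begin{question}
Let $A$ be Artinian and suppose that the $D_j$ are integers. Is $\ell(A/\m^{n+1})$, for every $n$, at most the corresponding length for a strict complete intersection of type $(D_1,\ldots,D_c)$? For equal $D_j$, Theorem \ref{main2}(1) proves this after averaging over $c$ consecutive values of $n$.
\end{question}

\begin{thebibliography}{99}

\bibitem{Ba}
B.~Baily, \emph{Homogeneous ideals with minimal singularity thresholds}, arXiv:2603.08698.

\bibitem{Br}
J.~Brian\c{c}on, \emph{Description de $\mathrm{Hilb}^n\,\mathbb C\{x,y\}$}, Invent. Math. \textbf{41} (1977), 45--89.

\bibitem{Cu}
S.~D. Cutkosky, \emph{Asymptotic multiplicities of graded families of ideals and linear series}, Adv. Math. \textbf{264} (2014), 55--113.

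\bibitem{dFEM}
T.~de Fernex, L.~Ein and M.~Musta\c{t}\u{a}, \emph{Multiplicities and log canonical threshold}, J. Algebraic Geom. \textbf{13} (2004), 603--615.

\bibitem{DP}
J.-P. Demailly and H.~H. Pham, \emph{A sharp lower bound for the log canonical threshold}, Acta Math. \textbf{212} (2014), 1--9.

\bibitem{DH}
T.~H. Dinh and T.~H. H\`a, \emph{Frobenius dilation of Hilbert function, Demailly's conjecture, and varieties of powers}, arXiv:2609.06767.

\bibitem{El}
J.~Elias, \emph{Characterization of the Hilbert--Samuel polynomials of curve singularities}, Compositio Math. \textbf{74} (1990), 135--155.

\bibitem{ERV}
J.~Elias, M.~E. Rossi and G.~Valla, \emph{On the Hilbert function of one-dimensional local complete intersections}, J. Algebra \textbf{399} (2014), 489--515.

\bibitem{Han}
J.~Han, \emph{A linear bound for Fujita's freeness conjecture}, arXiv:2609.01574.

\bibitem{HM}
S.~Huckaba and T.~Marley, \emph{Hilbert coefficients and the depths of associated graded rings}, J. London Math. Soc. (2) \textbf{56} (1997), 64--76.

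\bibitem{HMTW}
C.~Huneke, M.~Musta\c{t}\u{a}, S.~Takagi and K.-i. Watanabe, \emph{F-thresholds, tight closure, integral closure, and multiplicity bounds}, Michigan Math. J. \textbf{57} (2008), 463--483.

\bibitem{HTW}
C.~Huneke, S.~Takagi and K.-i. Watanabe, \emph{Multiplicity bounds in graded rings}, Kyoto J. Math. \textbf{51} (2011), 127--147.

\bibitem{Ia}
A.~Iarrobino, \emph{Punctual Hilbert schemes}, Mem. Amer. Math. Soc. \textbf{10} (1977), no.~188.

\bibitem{JMR}
J.~Jelisiejew, S.~K. Masuti and M.~E. Rossi, \emph{On the Hilbert function of Artinian local complete intersections of codimension three}, J. Pure Appl. Algebra \textbf{227} (2023).

\bibitem{KK}
K.~Kaveh and A.~Khovanskii, \emph{Convex bodies and multiplicities of ideals}, Proc. Steklov Inst. Math. \textbf{286} (2014), 268--284.

\bibitem{KT}
A.~Khovanskii and V.~Timorin, \emph{On the theory of coconvex bodies}, Discrete Comput. Geom. \textbf{52} (2014), 806--823.

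\bibitem{Li}
J.~Lipman, \emph{Stable ideals and Arf rings}, Amer. J. Math. \textbf{93} (1971), 649--685.

\bibitem{No}
D.~G. Northcott, \emph{A note on the coefficients of the abstract Hilbert function}, J. London Math. Soc. \textbf{35} (1960), 209--214.

\bibitem{Pr}
A.~Pr\'ekopa, \emph{On logarithmic concave measures and functions}, Acta Sci. Math. (Szeged) \textbf{34} (1973), 335--343.

\bibitem{Pu}
T.~J. Puthenpurakal, \emph{Complete intersection approximation, dual filtrations and applications}, arXiv:0807.0471.

\bibitem{RS}
D.~Rees and R.~Y. Sharp, \emph{On a theorem of B.~Teissier on multiplicities of ideals in local rings}, J. London Math. Soc. (2) \textbf{18} (1978), 449--463.

\bibitem{RV}
M.~E. Rossi and G.~Valla, \emph{Multiplicity and $t$-isomultiple ideals}, Nagoya Math. J. \textbf{110} (1988), 81--111.

\bibitem{Si}
B.~Singh, \emph{Effect of a permissible blowing-up on the local Hilbert functions}, Invent. Math. \textbf{26} (1974), 201--212.

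\bibitem{SH}
I.~Swanson and C.~Huneke, \emph{Integral closure of ideals, rings, and modules}, London Math. Soc. Lecture Note Ser., vol.~336, Cambridge University Press, 2006.

\bibitem{Ta}
W.~D. Taylor, \emph{Interpolating between Hilbert--Samuel and Hilbert--Kunz multiplicity}, J. Algebra \textbf{509} (2018), 212--239.

\bibitem{Yu}
Y.~Yu, \emph{Some stochastic inequalities for weighted sums}, Bernoulli \textbf{17} (2011), 1044--1053.

\end{thebibliography}

\end{document}
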